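# Linear damping in a Spin-Orbit coupled Bose gas by dephasing at a saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-orbit coupling ties the motion of an atom to its spin, and so changes how spin currents decay. After a quench of the Raman coupling in a trapped Bose gas, the damping rate is observed to grow linearly with the final coupling $\Omega_f$, with a large and unexplained coefficient. We derive this law and its coefficient from the interacting many-body Hamiltonian, in the limit of a weak trap and small coupling. The slope is fixed by the trap frequency $\omega$ and the initial momentum distribution, and does not require spin drag. For a Gaussian distribution the initial rate is $(\pi/16)\,\omega\,\hbar\Omega_f/E_R$, where $E_R$ is the recoil energy. We also obtain the full signal of the ideal gas up to $\hbar\Omega_f=2E_R$, and explain why a larger coupling reduces the heating.

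## Introduction

Collisions conserve the total momentum of a gas, but not the relative momentum of its spin components. The resulting friction, spin drag, was predicted for electrons [1] and has been calculated for normal and partially condensed Bose gases [2,3].

Raman lasers add a tunable spin-orbit coupling to these gases [4]. Li et al. [5] quenched this coupling in a Bose-Einstein condensate (BEC) and found strongly damped spin oscillations, which their Gross-Pitaevskii simulations reproduced qualitatively. Brown and Hoogerland [6] measured the law

$$\gamma=\gamma_e+\xi\,\Omega_f\gamma_s ,\tag{1}$$

where $\gamma_e$ is a background rate and $\gamma_s$ is the drag rate without coupling. They interpreted it as enhanced spin drag. They left open both the calculation of $\xi$ and the reason why the final temperature falls with $\Omega_f$.

The quench leaves the atoms at a saddle point in phase space, a situation studied in other systems. Mathew and Tiesinga [7] derived the resulting dephasing of few-mode condensates in the truncated Wigner approximation, which they note departs from the quantum dynamics after one oscillation. Paul [8] described the quantum return of a wave packet to a saddle, and the return map used below is essentially his. Related work treats spreading and revivals [9] and the Rabi model [10]. The operator properties of the map are due to Burnol [11].

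In this article we show that this dephasing produces a linear law, and we calculate its slope. The new steps are a formula for the measured signal with an error controlled as $\Omega_f\to0$, and a bound on the effect of interactions that is uniform in the atom number.

## Theoretical model

Let $Y,P$ be position and quasimomentum along the Raman beams, in oscillator units. Time is in units of $1/\omega$ unless $\omega$ is shown. With $E_R=\hbar^2k_R^2/2m$, define

$$w=\frac{\hbar\Omega_f}{4E_R}\le\frac12,\qquad \varepsilon=\frac{\hbar\omega}{2E_R},\qquad \lambda=\sqrt{\frac1w-1},\qquad (y,q)=\sqrt\varepsilon\,(Y,P).$$

At zero detuning, $N$ two-level bosons have the Hamiltonian

$$H=\sum_j(H_1+H_\perp)_j+\sum_{j<k}U(\mathbf r_j-\mathbf r_k),\qquad \varepsilon H_1=\frac{y^2+q^2}{2}+q\sigma_z+w\sigma_x+w. \tag{2}$$

Here $H_\perp$ is the transverse oscillator, and $U$ may depend on the $\sigma_z$ of both atoms. We assume $(N-1)|U(\mathbf r)|\le u(Y)$ for a fixed, bounded, square-integrable $u$. The interaction need not be small compared with $\hbar\omega$.

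We call an error *negligible* if it is at most $C\lambda^p\varepsilon^c$. The positive constants $C,p,c$ may depend on the number of oscillations followed, and $C$ also on $u$ and the initial one-atom state. None depends on $N$, $w$ or $\varepsilon$.

## Quench procedure

The gas is prepared in the single band minimum that exists for $\hbar\Omega_i>4E_R$, and the coupling is suddenly lowered to $\Omega_f$. We take each atom to start with $\sigma_x=-1$. The $O(\sqrt\varepsilon)$ correction to this spinor is negligible.

The motion of one atom along $y$ has a fixed reduced density matrix $\varrho$, with all moments of $Y^2+P^2$ finite. The many-body state is otherwise arbitrary, and may be mixed and correlated.

For balanced populations the measured momentum difference is $k_\uparrow-k_\downarrow=2k_RS$, with

$$S(t)=1+\langle\chi(q)\,q\sigma_z\rangle .$$

The smooth cutoff $\chi$ represents the field of view and equals one for $|q|\le3$. Without coupling or interactions, a cloud initially centred at rest gives $S=\cos t$.

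The lower band has energy

$$e=\tfrac12(y^2+q^2)-r+w,\qquad r=\sqrt{q^2+w^2},$$

and in it $-q\sigma_z$ has mean value $Q=q^2/r$. At the band minima $r=1$ and $S=w^2$. This gives the equilibrium momenta $\pm0.25\hbar k_R$ seen at $\hbar\Omega_f=2E_R$ [6].

The atoms start near the origin, where $e/\varepsilon$ reduces to

$$K=\tfrac12(Y^2-\lambda^2P^2)=-\lambda D,\qquad D=\tfrac12(AB+BA),$$

$$A=\frac{\lambda P-Y}{\sqrt{2\lambda}},\qquad B=\frac{\lambda P+Y}{\sqrt{2\lambda}},\qquad [B,A]=i .$$

Under $K$, $A$ grows as $e^{\lambda t}$ and $B$ decays as $e^{-\lambda t}$. The atoms therefore leave along the two loops of the curve $e=0$, on which $\dot q^2=(r-w)(2-w-r)$.

Put $r=1-w+\cos\theta$ and $\cos\theta_0=2w-1$. Then $\dot\theta=(r-w)/r$, so the time from the outer turning point is

$$s=\theta+\frac1{2\lambda}\ln\frac{\sin[(\theta_0+\theta)/2]}{\sin[(\theta_0-\theta)/2]}. \tag{3}$$

This defines an even pulse $Q(s)=r-w^2/r$, which decreases with $|s|$. For large $|s|$, Eq. (3) gives

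$$|q|\simeq\sqrt{\frac{\varepsilon}{2\lambda}}\;e^{\lambda(T/2-|s|)},\qquad T=2\theta_0+\frac1\lambda\ln\frac{32\lambda w^2(1-w)}{\varepsilon}. \tag{4}$$

We measure the amplitude of oscillation number $n=0,1,\dots$ by the depth of its minimum,

$$a_n=\max_{nT\le t\le(n+1)T}\,[-S(t)].$$

## Dephasing of a Spin-Orbit coupled BEC

Our first result is that, for $U=0$ and $nT\le t\le(n+1)T$,

$$S(t)=1-\mathrm{Tr}\,\varrho\,Q(t-\tau_n)+\text{negligible}, \tag{5}$$

$$\tau_n=(n+\tfrac12)T-\frac{L_n}{\lambda},\qquad L_n=(n+1)\ln|A|+n\ln|B| .$$

Every atom produces the same pulse, but its arrival time $\tau_n$ depends on how long it lingers at the saddle.

To prove this, expand a purification of the initial state as $\sum_j\phi^{(j)}\otimes\Xi_j$, where $\phi^{(j)}$ are the oscillator eigenfunctions of one atom. The norms $\|\Xi_j\|=\sqrt{\varrho_{jj}}$ decrease faster than any power of $j$, while all bounds below grow polynomially in $j$. It suffices to treat one smooth, rapidly decreasing (Schwartz) orbital $\phi$. By unitarity, the error of an approximate solution grows by at most the time integral of its residual in the Schrödinger equation.

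**The return map.** Write $\phi$ as a function of $A$, so that $B=i\partial_A$. Let $M\phi$ be the state whose wave function in the $B$ representation is $|B|^{-1}\phi(1/B)$. The map $M$ is unitary.

By Fourier transformation, $M$ multiplies the even and odd versions of $|A|^{-1/2+i\eta}$, up to constant phases, by [11]

$$m(\eta)=2^{-i\eta}\,\frac{\Gamma(\kappa-i\eta/2)}{\Gamma(\kappa+i\eta/2)},\qquad \kappa=\tfrac14\ \text{(even)},\quad\tfrac34\ \text{(odd)}.$$

In this basis $D=-\eta$ and $\ln|A|=i\partial_\eta$. Hence $M^{-n}\ln|A|\,M^n=\ln|A|+in\,m'/m$ for every integer $n$. The definition of $M$ gives $\ln|B|=-M\ln|A|\,M^{-1}$, so $im'/m=\ln|A|+\ln|B|$. Therefore

$$L_n=M^{-n}\ln|A|\,M^n, \tag{6}$$

which also defines $L_n$ as a self-adjoint operator.

Let $\phi_n=M^n\phi$. Multiplication by $|A|^{\pm1/4}$ shifts $\eta$ by $\pm i/4$. In that strip $m$ is analytic, and Stirling's formula gives $|m|\le C(1+|\eta|)^{1/4}$. Thus

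$$\big\||A|^{\pm1/4}\phi_n\big\|\le C\big\|(1+|D|)^{n/4}|A|^{\pm1/4}\phi\big\| .$$

The right side is finite because $|A|^{-1/2}$ is locally integrable, and it grows at most as a power of $\lambda$. Also, $M$ commutes with $D$, and $\||B|^{1/4}\phi_n\|=\||A|^{-1/4}\phi_{n-1}\|$. For each fixed $k$ and $n$ we obtain

$$\|D^k\phi_n\|+\big\||A|^{\pm1/4}\phi_n\big\|+\big\||B|^{1/4}\phi_n\big\|\le C\lambda^p. \tag{7}$$

We may therefore cut $\phi_n$ off smoothly to $1/R\le|A|\le R$, with error $C\lambda^pR^{-1/4}$. Each Schwartz seminorm of the truncated state, and of its image under $M$, is bounded by a power of $\lambda R$. Below, $\lesssim$ omits such powers.

**Reduction to one band.** Let $v(q)$ and $v_\perp(q)$ be the real lower and upper spinors, with $v'=\alpha v_\perp$. If $i\varepsilon\partial_tf=ef$, with $y=i\varepsilon\partial_q$, set

$$\psi=fv-\frac{i\varepsilon\alpha}{2r}(yf)\,v_\perp .$$

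This standard correction [12] cancels the interband term $i\varepsilon\alpha(yf)v_\perp$ in $\varepsilon H_1\psi$. The remaining residual is at most $C\lambda^p\varepsilon(\|y^2f\|+\|qf\|+\|f\|)$. These norms stay bounded because $\|ef\|$ is conserved. Thus $\psi=fv$ up to a negligible error for times of order $T=O(\ln(1/\varepsilon))$.

**Leaving the saddle.** We have $|e/\varepsilon-K|\le\varepsilon P^4/8w^3$. Define $t_*$ by $e^{\lambda t_*}=\varepsilon^{-1/8}$. Until $t_*$, a truncated state evolves under $K$ with error $\lesssim\varepsilon^{1/2}$, and becomes $\phi(t,A)=e^{-\lambda t/2}\phi(e^{-\lambda t}A)$. Its momentum wave function is

$$f(P)=(2\lambda)^{1/4}e^{i\lambda P^2/2}\,\big[e^{iB^2/2}\phi(t)\big](\sqrt{2\lambda}\,P). \tag{8}$$

At $t_*$ we can drop $e^{iB^2/2}$, since $\|B^2\phi(t_*)\|\lesssim\varepsilon^{1/4}$. The state then lies at $|q|\sim\varepsilon^{3/8}$.

**The loop.** On the loop with $q>0$, take the WKB state

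$$f=e^{i\Phi(q)/\varepsilon}\,b,\qquad b=|\Phi'|^{-1/2}F(t-s(q)),\qquad \Phi'=\dot q, \tag{9}$$

where $F(\tau)=\sqrt{\lambda A}\,\phi(A)$ at $A=e^{\lambda(T/2-\tau)}$. By Eq. (4) and $\Phi=\lambda q^2/2+O(q^4)$, it matches Eq. (8) at $t_*$ with error $\lesssim\varepsilon^{1/4}$. It solves the eikonal and transport equations exactly. Its residual has norm $\tfrac\varepsilon2\|\partial_q^2b\|\lesssim\varepsilon^{1/4}$, since $q\gtrsim\varepsilon^{3/8}$.

Near the outer turning point we split $F$ into short pieces and use the $y$ representation. Maslov's theorem [13] states that, for a smooth Hamiltonian and bounded times, such a state propagates with error $O(\varepsilon)$, controlled by finitely many derivatives of $F$. Its amplitude follows the classical flow, and it gains a constant phase at the turning point. The estimate is uniform in $w$, because $q$ is bounded away from zero there.

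The second loop follows by parity. Interference between outgoing and returning branches is negligible, by integration by parts. Since $|F|^2d\tau=|\phi|^2|dA|$, the mean of $Q$ is

$$\int|\phi(A)|^2\,Q\!\left(t-T/2+\lambda^{-1}\ln|A|\right)dA .$$

During the stages near the saddle, both this integral and the true mean are negligible.

**The return.** Time reversal exchanges $A$ and $B$, so the same matching applies at $T-t_*$. By Eq. (4), the part that started at $A$ has $B=1/A$ at time $T$. Its amplitude $\tilde\phi$ obeys $\sqrt{|B|}\,\tilde\phi(B)=\sqrt{|A|}\,\phi(A)$. The state at $T$ is thus $M\phi$, up to a phase independent of $\phi$.

Choosing $R=\varepsilon^{-\beta}$ with $\beta$ small makes every error negligible. Repeating the argument for $\phi_1,\dots,\phi_n$ and using Eq. (6) proves Eq. (5).

**Width of the pulses.** For the ideal condensate prepared at $\Omega_i$, the orbital is the ground state of $(Y^2+\nu^2P^2)/2$, with $\nu^2=1-4E_R/\hbar\Omega_i$. Both $A$ and $B$ have Gaussian distributions, with correlation

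$$\rho=\frac{\langle AB\rangle}{\langle A^2\rangle}=\frac{\lambda-i\nu}{\lambda+i\nu}.$$

For a standard normal variable $Z$, the variance of $\ln|Z|$ is $\pi^2/8$. Its overlap with the Hermite polynomial $\mathrm{He}_{2k}$ is $(-2)^{k-1}(k-1)!$. Wick's theorem then gives the covariance of $\ln|A|$ and $\ln|B|$ as the classical series

$$\sum_{k\ge1}\frac{4^{k-1}[(k-1)!]^2}{(2k)!}\,\rho^{2k}=\tfrac12\arcsin^2\rho ,$$

here at complex $\rho$. Hence

$$\mathrm{Var}\,\tau_n=\frac{w}{1-w}\left\{\frac{\pi^2}{8}\left[(n+1)^2+n^2\right]+n(n+1)\,\mathrm{Re}\arcsin^2\rho\right\}. \tag{10}$$

## Interactions and spin drag

Our main result holds for the interacting Hamiltonian (2). Let $V$ be the variance of $\ln|P|$ in the initial state. For each $n$ there is an exponent $p_0$ such that, as $w\to0$ with $\varepsilon\le w^{p_0}$,

$$a_n=1-w-\tfrac12(2n+1)^2\,Vw+o(w), \tag{11}$$

uniformly in $N$. It follows that $\ln(a_{n-1}/a_n)=4nVw+o(w)$. If $\varepsilon$ is a fixed power of $w$, then $T\to2\pi$, and the damping rate between successive minima is

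$$\boxed{\;\gamma_n=n\,V\,\frac{\omega}{2\pi}\,\frac{\hbar\Omega_f}{E_R}\,[1+o(1)].\;} \tag{12}$$

The law is linear because the loss of amplitude is proportional to the variance of the delays, which scales as $\lambda^{-2}\simeq w$.

**The ideal gas.** Put $g(s)=Q(0)-Q(s)$ and $x(t)=\mathrm{Tr}\,\varrho\,g(t-\tau_n)$. Equation (3) gives $Q(0)=2-w+O(w^2)$ and

$$c\min(s^2,1)\le g(s)\le Cs^2,\qquad g(s)/s^2\to\tfrac12\quad\text{as } s,w\to0 .$$

The operators $A$ and $B$ equal $\sqrt{\lambda/2}\;e^{\pm iY^2/2\lambda}Pe^{\mp iY^2/2\lambda}$. The exponentials tend to the identity on Schwartz space, which $\ln|P|$ maps continuously into $L^2$. On every Schwartz function, therefore,

$$L_n-(2n+1)\ln\sqrt{\lambda/2}\;\longrightarrow\;(2n+1)\ln|P| .$$

These functions form a core for $\ln|P|$, so the distributions converge, as do their second moments. The upper bound on $g$ then allows us to take the limit inside the average. The lower bound keeps the minimizing time within $O(1/\lambda)$ of the mean arrival time. We find

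$$\min_tx(t)=\tfrac12(2n+1)^2Vw+o(w). \tag{13}$$

Together with Eq. (5), this is Eq. (11) for $U=0$.

**Adding interactions.** Compare the true state $\Psi(t)$ with the state $\Psi'(t)$ obtained by switching off the interactions of atom 1 only. In $\Psi'$ that atom obeys Eq. (5), whatever the others do. Writing $\psi_j(t)$ for its freely evolving orbitals, Duhamel's formula gives

$$\delta\equiv\sup_{t\le(n+1)T}\|\Psi-\Psi'\|\le\sum_j\|\Xi_j\|\int_0^{(n+1)T}\sup_{Y'}\|u(Y-Y')\psi_j(t)\|\,dt. \tag{14}$$

Since $u$ is bounded, we may insert the approximate orbitals constructed above. There are three contributions.

*On a loop.* Van der Corput's lemma [14] bounds an oscillatory integral by $C\varepsilon^{1/k}$ times the total variation of its compactly supported amplitude, if the $k$th derivative of the phase ($k\ge2$) is bounded away from zero. Here

$$|\Phi''|=\frac{|1-r|\sqrt{r+w}}{r\sqrt{2-w-r}}$$

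has only a simple zero, at $r=1$. The Fourier transform of Eq. (9) to $Y$ carries a prefactor $\varepsilon^{-1/4}$. Near $r=1$ we use $k=3$ and get $|\psi(Y)|\lesssim\varepsilon^{1/12}$. Elsewhere the variation of $bv$ is $\lesssim\varepsilon^{-3/16}$, and $k=2$ gives $\varepsilon^{1/16}$. At the turning point the $y$ representation gives $\varepsilon^{1/4}$ directly. As $\|u\psi\|\le\|u\|_2\|\psi\|_\infty$, the loops contribute negligibly.

*At the saddle.* Measure $t$ from the middle of passage $l\le n+1$, so that the orbital is $e^{-iKt}\phi_l$. The kernel of $e^{-iKt}$ in $Y$ has modulus

$$(2\pi\lambda|\sinh\lambda t|)^{-1/2}\le(2\pi\lambda^2|t|)^{-1/2}.$$

For a unitary group with this decay, the Strichartz estimate [15] states that $(\int\|\psi\|_\infty^4dt)^{1/4}\le C\lambda^{-1/2}\|\phi_l\|$. By Hölder's inequality, the interval $|t|\le t_1$ contributes at most $C\lambda^{-1/2}t_1^{3/4}$.

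*Approaching and leaving the saddle.* We have $Y(t)=-\mu(A-e^{-2\lambda t}B)$, with $\mu=\sqrt{\lambda/2}\,e^{\lambda t}$. The bracket is related to $A$ by a unitary function of $B$. The Sobolev inequality $\|f\|_4\le C\||B|^{1/4}f\|$ and Eq. (7) therefore give

$$\|u\psi\|\le\|u\|_4\|\psi\|_4\le C\mu^{-1/4}\big\||B|^{1/4}\phi_l\big\|\le C\lambda^pe^{-\lambda t/4}.$$

Negative times follow by exchanging $A$ and $B$. Choose $t_1=C_1\ln\lambda/\lambda$ with $C_1$ large. The times $|t|>t_1$ then contribute $O(\lambda^{-2})$.

Altogether,

$$\delta\le C\lambda^{-5/4}(\ln\lambda)^{3/4}+\text{negligible}=o(\sqrt w). \tag{15}$$

This suffices because the signal is insensitive to errors near its minimum. Define the bounded operator $X=Q(0)+\chi q\sigma_z$ for atom 1, so that $-S=Q(0)-1-\langle X\rangle$. In $\Psi'$ its mean is $x$. Its interband matrix element is at most $w$, and $0\le g\le2$, so $\|X\Psi'\|^2\le2x+w^2$. Up to negligible terms,

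$$|\langle X\rangle_\Psi-x|\le2\delta\sqrt{2x+w^2}+C\delta^2=o(1)\,(x+w),$$

uniformly in $t$. The minimum (13) changes by $o(w)$, which proves Eq. (11).

**The coefficient.** Temperature and interactions enter Eq. (12) only through $V$, which does not depend on the width of the momentum distribution. Any centred Gaussian has $V=\pi^2/8$, giving

$$\gamma_1\simeq\frac{\pi}{16}\,\omega\,\frac{\hbar\Omega_f}{E_R}. \tag{16}$$

For any symmetric, single-peaked distribution, Khintchine's theorem [16] writes $P$ as a product of two independent variables, one uniform on $[0,1]$. The logarithm of the uniform factor has variance one, so $V\ge1$. No such preparation gives a slope below $\omega/2\pi$ per recoil energy.

**Comparison with spin drag.** We can estimate the drag itself from Boltzmann theory [2], for a normal gas cold enough to stay near the band minima and with equal scattering lengths. The two dressed spinors have overlap $w$, so exchange multiplies the interspin scattering amplitude by $1+w^2$ [4]. The effective mass along $y$ is $m/(1-w^2)$. Rescaling $y$ restores isotropy and multiplies the amplitude by $(1-w^2)^{-1/2}$.

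At fixed temperature and fugacity, the drag rate is therefore $\gamma_s(1+w^2)^2/(1-w^2)$. The increase starts quadratically, and is only $1.1\gamma_s$ at $\hbar\Omega_f=2E_R$. Reading the slopes of Ref. [6] as rates per recoil energy, the observed increase there is 16 to 20 times $\gamma_s$.

**Comparison with experiment.** Reference [6] follows about two trap periods, so $\gamma_1$ is the relevant rate. To gauge the effect of finite coupling we also use

$$\tilde\gamma=\frac{\omega}{4\pi}\,(\mathrm{Var}\,\tau_1-\mathrm{Var}\,\tau_0),$$

which equals $\gamma_1$ as $w\to0$. At larger $w$ it only estimates a fitted rate, since it omits higher cumulants and the change of period.

For $\hbar\Omega_i=5.5E_R$ and $\hbar\Omega_f/E_R=0.5,\ 1,\ 1.5,\ 2$, Eq. (10) gives $\tilde\gamma E_R/(\omega\hbar\Omega_f)=0.134,\ 0.134,\ 0.142,\ 0.159$. The broadening is thus nearly linear over the measured range. Table I compares the slopes.

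| $\omega/2\pi$ (Hz) | Measured [6] | Eq. (16) | From $\tilde\gamma$ |
|---|---|---|---|
| 85 | 63(4) | 105 | 72–85 |
| 112 | 107(13) | 138 | 94–112 |

*Table I. Damping rate per recoil energy of coupling, in s⁻¹. No parameter is fitted.*

In the notation of Eq. (1), our result reads $\xi=V\omega/(2\pi\gamma_s)$, in units of $\hbar/E_R$. The coefficient is large because the trap frequency greatly exceeds the drag rate.

The experiment lies outside the limit we have proved. Its mean-field energy exceeds $\hbar\lambda\omega$, its ramp takes 1 ms, and a third Zeeman level is present. Our assumption on $U$ also excludes a strict contact potential, and the intercept $\gamma_e$ vanishes in our limit. Table I therefore shows that dephasing has the right size, but is not a precision test.

**The final temperature.** After the quench the atoms sit $(1-w)^2E_R$ above the band minima, so a larger coupling releases less energy. Standard thermodynamic inequalities give an exact counterpart for all $N$, $\varepsilon$ and $0\le\Omega_f<\Omega_i$. Assume that the gas starts in a Gibbs state at temperature $\Theta_i$ and relaxes to one at $\Theta_f$, conserving its mean energy after the quench.

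In physical units write $H(\Omega)=H_0-\Omega J$, with $J=-\frac\hbar2\sum\sigma_x$, and denote the entropy by $\Sigma$. The final state maximizes the entropy at its energy, so $\Sigma_f\ge\Sigma_i$. The initial state uniquely minimizes its own free energy. Hence

$$(\Omega_i-\Omega_f)(J_i-J_f)=\langle H(\Omega_i)\rangle_f-\langle H(\Omega_i)\rangle_i>\Theta_i(\Sigma_f-\Sigma_i)\ge0 .$$

The final energy is $\langle H_0\rangle_i-\Omega_fJ_i$, so the first law gives

$$\frac{d\Sigma_f}{d\Omega_f}=\frac{J_f-J_i}{\Theta_f}<0. \tag{17}$$

A spin rotation by $\pi$ about $z$ shows that the equilibrium energy at fixed temperature is even in $\Omega_f$. With $\mathcal C$ the final heat capacity, it follows that

$$\left.\frac{d\Theta_f}{d\Omega_f}\right|_{\Omega_f=0}=-\frac{J_i}{\mathcal C}\simeq-\frac{N\hbar}{2\mathcal C}. \tag{18}$$

An ideal trapped gas just below its critical temperature has $\mathcal C=10.8Nk_B$. For $10^4$ atoms in the two traps of Ref. [6], $k_B\Theta_c\approx0.50E_R$ and $0.66E_R$. Equation (18) then gives slopes of $-0.09\,\Theta_c$ and $-0.07\,\Theta_c$ per recoil energy, and about 2.6 times these just above the transition. The measured slope is $-0.11(2)\,\Theta_c$.

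## Conclusion

We have derived the linear growth of damping with spin-orbit coupling, including its coefficient, for an interacting Bose gas in the limit of a weak trap and small coupling. It results from the spread of times at which atoms leave the saddle point created by the quench. We have also shown that the final entropy decreases strictly with the coupling, and obtained the initial slope of the temperature.

Two predictions distinguish this mechanism from spin drag. The slope should survive when the density is lowered until $\gamma_s$ vanishes, and at small coupling the successive decrements should grow in the ratio $1:2:3$. The slope at mean-field energies above $\hbar\lambda\omega$ remains to be calculated.
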